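\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{deff}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ab}{\mathbf a}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\allowdisplaybreaks

\title[Riesz transforms for rough magnetic fields]{Riesz transform estimates on $L^p$ spaces for magnetic Schr\"odinger operators with rough fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=(\frac1i\nabla-\ab)^2+V$ on $\R^n$, with magnetic field $B$ and $V\ge0$. We show that the Riesz transform of $H$ is bounded on $L^p$ for $1<p<\max(2q,q^*)$ if $|B|+V$ is a reverse H\"older weight of any exponent $q>1$ and $B$ does not cancel out at the critical scale. No derivative of $B$ is involved, and the range is sharp. The non-cancellation condition cannot be omitted: there is a field of constant modulus for which boundedness fails for every $p>2$. For arbitrary $\ab\in L^2_{loc}$ and $0\le V\in L^1_{loc}$, we give a necessary and sufficient condition for boundedness at each $p>2$, and we identify the critical exponent with that of a gradient estimate for weak solutions.
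\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$, $\ab\in L^2_{loc}(\R^n,\R^n)$ and $0\le V\in L^1_{loc}(\R^n)$. We study the operator
$$H=\sum_{j=1}^nL_j^2+V,\qquad L_j=\frac1i\frac{\partial}{\partial x_j}-a_j .$$
Its magnetic field is $B=(b_{jk})$, where $b_{jk}=\partial_ka_j-\partial_ja_k$, and $|B|=\sum_{j,k}|b_{jk}|$. Put $L=(L_1,\dots,L_n)$ and $Du=(Lu,V^{1/2}u)$. Then $H$ is the self-adjoint operator given by the form
$$\cQ(u,v)=\int Du\cdot\overline{Dv}\qquad\text{on}\qquad\cV=\{u\in L^2:\ Du\in L^2\}.$$
It is injective and $\|Df\|_2=\|H^{1/2}f\|_2$, so the Riesz transform $LH^{-1/2}$ is a contraction on $L^2$. We ask for which $p$ one has
\begin{equation}\tag{$R_p$}
\|LH^{-1/2}g\|_p\le C\|g\|_p\qquad(g\in L^2\cap L^p).
\end{equation}

For $1<p\le2$ this always holds, by Sikora \cite{Sik} and Duong, Ouhabaz and Yan \cite{DOY}; see \cite{ALLOR,Ou2} for recent refinements. For $p>2$, $\ab=0$ and $V$ in the reverse H\"older class $RH_q$, the work of Shen \cite{Sh1} and of Auscher and Ben Ali \cite{AB} gives $(R_p)$ for $p<p(q)+\epsilon$. Here
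$$p(q)=\max(2q,q^*),\qquad q^*=\frac{nq}{n-q}\ \text{ if }q<n,\qquad q^*=\infty\ \text{ if }q\ge n.$$
Magnetic fields were treated by Ben Ali \cite{BA1} under the conditions
\begin{equation}\label{shen}
|B|\in RH_{n/2},\qquad|\nabla B|\le c\,m(\cdot,|B|)^3,
\end{equation}
which come from Shen's work \cite{Sh2}; the notation is recalled below. The main result of \cite{BA1}, Theorem 1.3, gives $(R_p)$ for all $p<\infty$ when $V=0$. Theorem 1.4 there gives $p<p(q)+\epsilon$ when $V\in RH_q$. In the sequel \cite{BA2}, both $B$ and $\nabla B$ are controlled by $V$. As far as we know, these are still the best results of this kind for $p>2$, and in all of them $B$ is locally Lipschitz. Poggi \cite{P} removed the condition on $\nabla B$ from eigenvalue and decay estimates, under assumptions on the direction of $B$.

Our purpose is to remove the condition on $\nabla B$ from the Riesz transform estimates, and then to describe $(R_p)$ with no assumption on the potentials.

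\medskip
\noindent\textit{Notation.} Cubes are open, with sides parallel to the axes. The sidelength of $Q$ is $R$, $\mu Q$ is its concentric dilate, and $Q(x,r)$ has centre $x$ and side $r$. We write $\av{f}{s,Q}=(|Q|^{-1}\int_Q|f|^s)^{1/s}$.

\begin{deff}
A weight $w$ is in $RH_q$, $1<q\le\infty$, if $\av w{q,Q}\le C\av w{1,Q}$ for all cubes. For $n=2$ we read $RH_{n/2}$ as $\bigcup_{q>1}RH_q$. Shen's function $m$ is given by $1/m(x,w)=\sup\{r:\ r^2\av w{1,Q(x,r)}\le1\}$.
\end{deff}

\begin{deff}
Suppose $B\in L^1_{loc}$, and put $w=|B|+V$ and $\Theta(Q)=R^2\av w{1,Q}$. The \emph{non-cancellation condition} holds if there are $A,c_0>0$ such that every cube $Q$ with $\Theta(Q)=A$ contains a cube $Q'$ with
\begin{equation}\tag{NC}
\Big|\int_{Q'}B\Big|+\int_{Q'}V\ge c_0\int_Qw .
\end{equation}
\end{deff}

Our main result is the following.

\begin{theo}\label{main}
Let $1<q\le\infty$ and $w=|B|+V$. Assume that $w\,dx$ is doubling, that {\rm(NC)} holds, and that for some $C,\kappa>0$ and all cubes
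\begin{equation}\label{size}
R^2\av w{q,Q}\le C\,(1+\Theta(Q))^\kappa .
\end{equation}
Then $(R_p)$ holds for $1<p<p(q)$.
\end{theo}

\begin{cor}\label{coro}
In each of the following cases there is $\epsilon>0$ such that $(R_p)$ holds for $1<p<p(q)+\epsilon$.
\begin{enumerate}
\item $|B|+V\in RH_q$ and {\rm(NC)} holds.
\item $|B|+V\in RH_q$ and $|B|\le cV+\sum c_{jk}b_{jk}$ a.e., for some real constants $c,c_{jk}$. This covers the case $|B|\le cV$, and all fields whose entries do not change sign.
\item \eqref{shen} holds, and either $V\in RH_q$, or $V=0$ and $q=\infty$.
\item $w=|B|+V\in RH_{n/2}$, $V\le Cm(\cdot,w)^2$, $|\nabla B|\le Cm(\cdot,w)^3$, and $q=\infty$.
\end{enumerate}
\end{cor}

Cases (3) and (4) are the $L^p$ bounds of \cite[Theorems 1.3--1.5]{BA1}, so Theorem \ref{main} contains them. In cases (1) and (2) the field may be discontinuous and unbounded, and $q$ may be smaller than $n/2$. Condition (2) is a directional assumption in the spirit of \cite{P}.

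One may hope that $|B|\in RH_{n/2}$ alone is enough. This is false, and the range of $p$ cannot be improved either.

\begin{theo}\label{counter}
Let $n\ge2$ and $V=0$.
\begin{enumerate}
\item There is a bounded Lipschitz potential $\ab$ with $|B|=2$ a.e.\ for which $(R_p)$ fails for every $p>2$. The same happens for a bounded field $B\in C^1$ with $|B|\in RH_\infty$.
\item If $1<q<n$ and $p>p(q)$, there is a potential with $|B|\in RH_q$ and $b_{21}\ge c|B|$, $c>0$, for which $(R_p)$ fails.
\end{enumerate}
\end{theo}

We do not claim that (NC) is necessary for $(R_p)$. Exact conditions are given by the next two theorems, which hold for all $\ab\in L^2_{loc}$ and $0\le V\in L^1_{loc}$, and from which Theorem \ref{main} is derived. Let
$$\lambda(Q)=\inf\Big\{\int_Q|Du|^2:\ \int_Q|u|^2=1\Big\},\qquad\delta(Q)=\min\big(1,R\lambda(Q)^{1/2}\big).$$
Thus $\lambda(Q)$ is the lowest Neumann eigenvalue on $Q$. Let $\delta_0(Q)$ be defined like $\delta(Q)$, with $V$ replaced by $0$. Set
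$$\nu(Q)=\frac{\delta_0(Q)+\delta(Q)^2}{R},\qquad Nf(x)=\sup_{Q\ni x}\nu(Q)\av f{2,Q}.$$

\begin{theo}\label{twosided}
For $2<p<\infty$ there is $C=C(n,p)$ such that, for all $f\in\cV$,
\begin{align}
\|Lf\|_p&\le C\big(\|H^{1/2}f\|_p+\|Nf\|_p\big),\label{upper}\\
\|Nf\|_p&\le C\big(\|H^{1/2}f\|_p+\|Lf\|_p\big).\label{lower}
\end{align}
Hence $(R_p)$ holds if and only if $\|Nf\|_p\le C\|H^{1/2}f\|_p$ on $\cV$.
\end{theo}

Consider also the two estimates
\begin{gather}
\|Le^{-tH}g\|_p\le Ct^{-1/2}\|g\|_p\qquad(t>0,\ g\in L^2\cap L^p),\tag{$G_p$}\\
\av{Lu}{p,Q}\le CR^{-1}\av u{2,2Q}\quad\text{for all $Q$, whenever $Hu=0$ in $2Q$.}\tag{$S_p$}
\end{gather}

\begin{theo}\label{equiv}
For $2<r<p<\infty$,
$$(R_p)\Longrightarrow(G_p)\Longleftrightarrow(S_p)\Longrightarrow(R_r).$$
In particular the three properties have the same critical exponent.
\end{theo}

In general $(S_p)$ does not imply $(R_p)$ itself; see Section \ref{endpoint}.

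For divergence form operators, and for Laplace--Beltrami operators under doubling and a Poincar\'e inequality, equivalences of this type are due to Shen \cite{Sh3}, to Auscher, Coulhon, Duong and Hofmann \cite{ACDH}, and to Coulhon, Jiang, Koskela and Sikora \cite{CJKS}. Bernicot and Frey \cite{BF} give an abstract version based on Poincar\'e and reverse H\"older inequalities. On complete manifolds, Chen, Duong, Li and Yan \cite{CDLY} recently derived $(R_p)$ from a pointwise domination for the gradient of the heat semigroup, and He \cite{He} proved an inequality of the shape \eqref{upper} with a weight built from the Ricci curvature. The difficulty in our setting is that $L$ does not annihilate constants, and the operator $N$ measures this defect.

The proofs rest on the following tools.
\begin{enumerate}
\item Truncated Neumann ground states, which replace the constants.
\item An approximation of $|Lu|$, for a solution $u$, by the gradient of a harmonic function. It avoids differentiating the equation.
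\item A good-$\lambda$ argument of the kind used in \cite{ACDH,Sh3,AM}.
\item A weighted $L^{3/2}$ estimate, related to the bounds for $V^\alpha H^{-\alpha}$ in \cite{KW,ALLOR}, which allows us to sum over scales.
\item Iwatsuka's gauge \cite{I}, combined with Hedberg's inequality \cite{Hed}.
\item The commutator $[L_j,L_k]$ and the decay of solutions, as in \cite{Sh2,AB,BA1}.
\end{enumerate}

Section 2 collects preliminary facts. Theorems \ref{twosided} and \ref{equiv} are proved in Section 3, and Theorem \ref{main} and its corollary in Section 4. Section 5 contains the counterexamples.

\section{Preliminaries}

We write $M$ for the uncentred maximal operator over cubes, $M_sf=(M|f|^s)^{1/s}$, and $I_sf=|x|^{s-n}*f$. The substitution $x\mapsto x_0+Rx$ multiplies $\ab$ by $R$, and $B$ and $V$ by $R^2$. It preserves $\delta$, $\delta_0$, $\Theta$ and all the conditions above, so we often take $R=1$. Note that
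\begin{equation}\label{nu}
\nu(Q)\le2\delta(Q)/R\le2\min\big(R^{-1},\lambda(Q)^{1/2}\big).
\end{equation}

Let $\cV(Q)=\{u\in L^2(Q):Du\in L^2(Q)\}$, and let $\cV_0(Q)$ consist of the elements of $\cV$ that vanish a.e.\ outside $Q$. These functions are in $W^{1,1}_{loc}$, so the usual product and chain rules apply. We recall from \cite{LL,Si,LS} that $C_0^\infty$ is dense in $\cV$, and that
\begin{equation}\label{dia}
\re(i\bar uLu)=|u|\nabla|u|,\qquad|\nabla|u||\le|Lu|,\qquad|e^{-tH}g|\le e^{t\Delta}|g|.
\end{equation}
The Poincar\'e inequalities for $|u|$ then give, for $2\le p<\infty$,
\begin{equation}\label{poin}
\av u{p,Q}\le C\big(\av u{2,Q}+R\av{Lu}{p,Q}\big),\quad\av u{2,2Q}\le C\big(\av u{2,Q}+R\av{Lu}{2,2Q}\big),
\end{equation}
and $\|\varphi\|_2\le CR\|L\varphi\|_2$ on $\cV_0(Q)$. If $u_\epsilon=(|u|^2+\epsilon^2)^{1/2}$ and $-1\le\gamma\le0$, the chain rule and \eqref{dia} give
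\begin{equation}\label{chain}
|D(u_\epsilon^\gamma u)|\le2u_\epsilon^\gamma|Du|,\qquad\re\big(Lu\cdot\overline{L(u_\epsilon^\gamma u)}\big)\ge(1+\gamma)u_\epsilon^\gamma|Lu|^2 .
\end{equation}

The kernel of $tHe^{-tH}$ is bounded by $Ct^{-n/2}e^{-c|x-y|^2/t}$; see \cite[Theorem 6.17]{Ou}. From this, \eqref{dia} and the formula $H^{1/2}=\pi^{-1/2}\int_0^\infty He^{-tH}t^{-1/2}dt$, we get
\begin{equation}\label{root}
\|H^{1/2}e^{-tH}g\|_p\le Ct^{-1/2}\|g\|_p,\qquad|H^{1/2}f|\le CI_1|Hf|\quad(f\in\mathcal D(H)).
\end{equation}

\begin{rem}\label{dense}
If $g\in L^2\cap L^p$, then $g_k=g-e^{-kH}g$ lies in the range of $H^{1/2}$, tends to $g$ in $L^2$, and satisfies $\|g_k\|_p\le2\|g\|_p$. By Fatou's lemma, $(R_p)$ is therefore equivalent to $\|Lf\|_p\le C\|H^{1/2}f\|_p$ on $\cV$. The same applies to the weak type estimate.
\end{rem}

A \emph{weak solution} of $Hu=0$ in $Q$ is a function $u\in\cV(Q)$ with $\cQ(u,\varphi)=0$ for all $\varphi\in\cV$ compactly supported in $Q$.

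\begin{lemm}
Let $u$ be a weak solution in $Q$. For $0<\mu<1$,
\begin{equation}\label{sup}
\sup_{\mu Q}|u|+R\av{Du}{2,\mu Q}\le C_\mu\av u{2,Q}.
\end{equation}
If $\eta\in W^{1,2}\cap L^\infty$ is real and compactly supported in $Q$, then
\begin{gather}
\int\eta|Du|^2=-\int|u|\nabla|u|\cdot\nabla\eta,\label{id}\\
\|D(\eta u)\|_2=\|u\nabla\eta\|_2,\qquad\|\eta Du\|_2\le2\|u\nabla\eta\|_2.\label{cacc}
\end{gather}
If $\eta$ is also smooth, then $\eta u\in\mathcal D(H)$ and
\begin{equation}\label{cut}
H(\eta u)=-2i\nabla\eta\cdot Lu-u\Delta\eta.
\end{equation}
\end{lemm}

\begin{proof}
For smooth $\eta$, testing with $\eta u$ gives \eqref{id}. Hence $|u|^2$ is subharmonic, which gives the bound for $\sup|u|$. Since $u$ is locally bounded, $\eta u$ is an admissible test function for general $\eta$, and \eqref{id} persists. Applied to $\eta^2$, it gives \eqref{cacc}, and so the rest of \eqref{sup}. For \eqref{cut}, expand $\cQ(\eta u,\varphi)-\cQ(u,\eta\varphi)$.
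\end{proof}

The next lemma provides our substitute for the constant function $1$.

\begin{lemm}\label{section}
For every cube $Q$ there is $E\in\cV(Q)$ with $|E|\le1$ and
$$\av{1-|E|}{2,Q}+R\av{DE}{2,Q}\le C\delta(Q).$$
\end{lemm}

\begin{proof}
Let $R=1$ and $\delta=\delta(Q)$. If $\delta=1$, take $E=0$. Suppose $\delta<1$. A bounded sequence in $\cV(Q)$ is bounded in $W^{1,1}(Q)$, and by \eqref{dia} in some $L^{2+\epsilon}(Q)$. It is thus precompact in $L^2(Q)$, and $\lambda(Q)$ is attained. Let $v$ satisfy $\|v\|_2=1$ and $\|Dv\|_2=\delta$. By Poincar\'e's inequality, $|v|$ is within $C\delta$ in $L^2(Q)$ of a nonnegative constant. This constant is within $C\delta$ of $1$, because $\|v\|_2=1$. Take $E=v/\max(1,|v|)$, for which $|DE|\le2|Dv|$ and $1-|E|\le|1-|v||$.
\end{proof}

\begin{lemm}[Iwatsuka's gauge]\label{gauge}
If $B\in L^1_{loc}$ and $Q$ is a cube, there is a real $\phi\in W^{1,1}(Q)$ such that $\mathbf h=\ab-\nabla\phi$ satisfies $|\mathbf h|\le CI_1(|B|\one_Q)$ a.e.\ in $Q$.
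\end{lemm}

\begin{proof}
For smooth $\ab$ this is the construction of \cite{I}; see also \cite[Lemma 2.8]{BA1}. One lets $\phi(x)$ be the mean over $y\in Q$ of the integral of $\ab$ along the segment from $y$ to $x$. Then
$$h_j(x)=\frac1{|Q|}\int_Q\int_0^1\sum_k(x_k-y_k)\,b_{jk}(y+t(x-y))\,t\,dt\,dy,$$
and the change of variables $z=y+t(x-y)$ gives the bound. The map $B\mapsto\mathbf h$ is linear and bounded on $L^1(Q)$. The general case follows by mollifying $\ab$ and normalising $\phi$ to have mean zero.
\end{proof}

\section{Schr\"odinger operators with arbitrary potentials}

In this section we assume only that $\ab\in L^2_{loc}$ and $0\le V\in L^1_{loc}$.

\subsection{Estimates for weak solutions}

The space $\cV_0(Q)$ is complete for the inner product $\cQ$. For $f\in\cV$, define $\Pi_Qf\in\cV_0(Q)$ by $\cQ(\Pi_Qf,\varphi)=\cQ(f,\varphi)$ for all $\varphi\in\cV_0(Q)$. Then $f-\Pi_Qf$ is a weak solution in $Q$.

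\begin{lemm}\label{split}
Let $f\in\cV$ and $v=\Pi_Qf$. Then
$$R^{-1}\av v{2,Q}+\av{Dv}{2,Q}\le C\inf_QM_2(H^{1/2}f).$$
If $f\in\mathcal D(H)$, the left side is also at most $CR\av{Hf}{2,Q}$.
\end{lemm}

\begin{proof}
Let $R=1$ and $g=H^{1/2}f$. Recall that $\|v\|_1\le\|v\|_2\le C\|Dv\|_2$. We have $H^{1/2}v=c\int_0^\infty(v-e^{-tH}v)t^{-3/2}dt$, so \eqref{dia} gives
$$|H^{1/2}v(x)|\le C\int_Q|x-y|^{-n-1}|v(y)|\,dy\qquad(x\notin2Q).$$
Therefore
$$\|Dv\|_2^2=\int g\,\overline{H^{1/2}v}\le\|g\|_{L^2(2Q)}\|Dv\|_2+C\|v\|_1\inf_QMg,$$
which proves the first claim. The second follows from $\|Dv\|_2^2=\int Hf\,\bar v$.
\end{proof}

The following lemma is the key to Theorem \ref{twosided}.

\begin{lemm}\label{harm}
If $u$ is a weak solution in $Q$, there is a complex harmonic function $U$ in $\frac12Q$ such that
$$\av{\,|Lu|-|\nabla U|\,}{1,\frac12Q}\le C\nu(Q)\av u{2,Q}.$$
\end{lemm}

\begin{proof}
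Let $R=1$ and $\av u{2,Q}=1$, and omit $Q$ from $\delta,\delta_0,\nu$. By \eqref{sup}, $|u|\le C$ on $\frac34Q$ and $\|Lu\|_{L^2(\frac34Q)}\le C$.

\medskip
\noindent\textbf{a) The electric term.} We claim that
\begin{equation}\label{Vu}
\int_{\frac12Q}V|u|\le C\delta^2 .
\end{equation}
Take $E$ from Lemma \ref{section} and a cutoff $\eta\in C_0^\infty(\frac34Q)$ equal to $1$ on $\frac12Q$. Put $\zeta=\eta(1-|E|)$. Then $\|\nabla\zeta\|_2\le C\delta$, and $1\le2|E|^2+2\zeta^2$ on $\frac12Q$. Clearly $\int_{\frac12Q}V|E|^2|u|\le C\delta^2$. Now test the equation with $\zeta^2u_\epsilon^{-1}u$, use \eqref{chain} with $\gamma=-1$, and let $\epsilon\to0$. With \eqref{cacc} this gives
$$\int\zeta^2V|u|\le2\int|\zeta||\nabla\zeta||Lu|\le4\|u\nabla\zeta\|_2\|\nabla\zeta\|_2\le C\delta^2,$$
and \eqref{Vu} follows.

\medskip
\noindent\textbf{b) A Poisson equation.} Let $E_0$ be given by Lemma \ref{section} with $V$ replaced by $0$. The terms containing $\ab$ cancel in the product rule, so
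\begin{equation}\label{prod}
\nabla(u\bar E_0)=i\bar E_0Lu+F,\qquad F=-iu\overline{LE_0}.
\end{equation}
Testing the equation for $u$ with $\varphi E_0$, where $\varphi\in C_0^\infty(\frac12Q)$ is real, gives $\dv(i\bar E_0Lu)=h$ with $h=Lu\cdot\overline{LE_0}+Vu\bar E_0$. Hence $\Delta(u\bar E_0)=h+\dv F$ in $\frac12Q$. By \eqref{Vu},
$$\|h\|_{L^1(\frac12Q)}+\|F\|_{L^2(\frac12Q)}\le C(\delta_0+\delta^2)=C\nu.$$

\medskip
\noindent\textbf{c) Conclusion.} Extend $h$ and $F$ by zero outside $\frac12Q$, and let $U_1$ be the convolution of $h+\dv F$ with the fundamental solution of $\Delta$. Then $\|\nabla U_1\|_{L^1(\frac12Q)}\le C\nu$, and $U=u\bar E_0-U_1$ is harmonic in $\frac12Q$. By \eqref{prod},
$$\big||Lu|-|\nabla U|\big|\le(1-|E_0|)|Lu|+|F|+|\nabla U_1|.$$
The integral of the right side over $\frac12Q$ is at most $C\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{twosided}}

Let $f\in\cV$ and $g=H^{1/2}f$.

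\medskip
\noindent\textit{Proof of \eqref{upper}.} Put $F=|Lf|$ and $G=Nf+M_2g$. Given a cube $Q$, apply Lemma \ref{harm} to $u=f-\Pi_Qf$, and set $G_Q=\big|F-|\nabla U|\big|$ on $\frac12Q$. Lemma \ref{split} and \eqref{nu} give $\av{G_Q}{1,\frac12Q}\le C\inf_QG$. By the mean value property of $\nabla U$,
\begin{equation}\label{FG}
F\le G_Q+C\big(\av F{1,Q}+\inf_QG\big)\qquad\text{a.e.\ on }\tfrac14Q.
\end{equation}

Let $\alpha>0$ and $0<\gamma\le1$. The open set $\Omega_\alpha=\{MF>\alpha\}$ has measure at most $C\alpha^{-2}\|F\|_2^2$. Let $P$ be one of its Whitney cubes, and suppose that $G\le\gamma\alpha$ at some point of $P$. The mean of $F$ is at most $C\alpha$ on every cube that meets $P$ and is at least as large as $P$. So \eqref{FG} with $Q=12P$ gives $F\le G_Q+C\alpha$ on $3P$. Hence there is $K=K(n)>1$ such that $M(G_Q\one_{3P})>\alpha$ on $P\cap\Omega_{K\alpha}$. The weak type $(1,1)$ of $M$ gives $|P\cap\Omega_{K\alpha}|\le C\gamma|P|$. Summing over $P$,
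$$|\Omega_{K\alpha}|\le C\gamma|\Omega_\alpha|+|\{G>\gamma\alpha\}|.$$
Choose $\gamma$ with $C\gamma K^p\le\frac12$. Multiply by $\alpha^{p-1}$ and integrate over $(0,\alpha_0)$. The integrals of $\alpha^{p-1}|\Omega_\alpha|$ are finite because $p>2$, so the first term on the right can be absorbed. Letting $\alpha_0\to\infty$ gives $\|MF\|_p\le C\|G\|_p$, and hence \eqref{upper}. Taking suprema instead of integrals gives also
\begin{equation}\label{weak}
\|Lf\|_{L^{p,\infty}}\le C\big(\|H^{1/2}f\|_p+\|Nf\|_{L^{p,\infty}}\big).
\end{equation}

\medskip
\noindent\textit{Proof of \eqref{lower}.} By the definition of $\delta_0$, we have $R^{-1}\delta_0(Q)\av f{2,Q}\le\av{Lf}{2,Q}$. For the other term put $u=f-\Pi_{2Q}f$, $y=R^{-1}\av u{2,Q}$ and $z=\av{Lu}{2,2Q}$. By \eqref{id} and \eqref{poin},
$$\delta(Q)^2y^2\le\av{Du}{2,Q}^2\le CR^{-1}\av u{2,2Q}\,z\le C(y+z)z.$$
Considering the cases $y\le z$ and $y>z$ separately, we get $\delta(Q)^2y\le Cz$. Lemma \ref{split} now yields $Nf\le C(M_2(Lf)+M_2g)$, which implies \eqref{lower}.

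The last assertion of the theorem follows from Remark \ref{dense}.\qed

\subsection{Proof of Theorem \ref{equiv}}\label{proofequiv}

The implication $(R_p)\Rightarrow(G_p)$ follows from \eqref{root}.

\medskip
\noindent\textbf{a) $(G_p)$ implies $(S_p)$.} Since $(G_2)$ holds, so does $(G_r)$ for $2\le r\le p$. Let
\begin{equation}\label{sr}
2\le s<r\le p,\qquad1/s-1/r<1/n.
\end{equation}
By \eqref{dia}, $\|Le^{-tH}\|_{s\to r}\le Ct^{-\frac12-\frac n2(\frac1s-\frac1r)}$, which is integrable on $(0,1)$. For $f\in\mathcal D(H)$ we have $f=e^{-H}f+\int_0^1e^{-tH}Hf\,dt$, whence
\begin{equation}\label{gain}
\|Lf\|_r\le C(\|f\|_r+\|Hf\|_s).
\end{equation}
Let $R=1$ and let $u$ be a weak solution in $2Q$. Choose exponents $2=s_0<\dots<s_k=p$ whose consecutive pairs satisfy \eqref{sr}. Choose concentric cubes $\frac32Q=Q_0\Supset\dots\Supset Q_k=Q$, and cutoffs $\eta_j\in C_0^\infty(Q_j)$ equal to $1$ on $Q_{j+1}$. Apply \eqref{gain} to $\eta_ju$. By \eqref{cut} and \eqref{sup},
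\begin{equation}\label{boot}
\|Lu\|_{L^{s_{j+1}}(Q_{j+1})}\le C\big(\av u{2,2Q}+\|Lu\|_{L^{s_j}(Q_j)}\big).
\end{equation}
Since $\|Lu\|_{L^2(Q_0)}\le C\av u{2,2Q}$, we obtain $(S_p)$ after $k$ steps.

\medskip
\noindent\textbf{b) $(S_p)$ implies $(G_p)$.} We use a telescoping argument; compare \cite{CJKS}. Let $f\in\mathcal D(H)$ with $f,Hf\in L^p$. For a dyadic cube $P$ put $u_P=f-\Pi_{2P}f$. Let $X_k=\sum\one_PLu_P$, the sum being over the dyadic cubes of side $2^{-k}$. Lemma \ref{split} gives $\|Lf-X_k\|_2\le C2^{-k}\|Hf\|_2$.

If $P$ has side $2^{-k}$ and parent $\hat P$, then $u_P-u_{\hat P}=\Pi_{2\hat P}f-\Pi_{2P}f$ is a weak solution in $2P$. By $(S_p)$ and Lemma \ref{split},
$$\av{L(u_P-u_{\hat P})}{p,P}\le C2^{-k}\av{Hf}{2,2\hat P}\le C2^{-k}\av{Hf}{p,2\hat P}.$$
Thus $\|X_k-X_{k-1}\|_p\le C2^{-k}\|Hf\|_p$. In the same way, $\|X_0\|_p\le C(\|f\|_p+\|Hf\|_p)$. Summing over $k$ gives $\|Lf\|_p\le C(\|f\|_p+\|Hf\|_p)$. Taking $f=e^{-H}g$ proves $(G_p)$ for $t=1$, and scaling gives all $t$.

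\medskip
\noindent\textbf{c) $(G_p)$ implies $(R_r)$.} Let $(Q_j)$ be a finite family of disjoint cubes. Put $\omega=\sum\nu(Q_j)\one_{Q_j}$ and $P_t=e^{-t^2H}$. No constant below depends on the family.

By \eqref{poin} and \eqref{nu}, $\|\omega f\|_p\le C(\|Nf\|_p+\|Lf\|_p)$. So \eqref{lower}, \eqref{root} and $(G_p)$ give
\begin{equation}\label{endp}
\|t\omega P_tg\|_p\le C\|g\|_p .
\end{equation}

At an exponent below $2$ we can afford a higher power of $t\omega$. By \eqref{nu} and the disjointness of the cubes, $\int\omega^2|\psi|^2\le4\int|D\psi|^2$ for $\psi\in\cV$. Let $g\in L^{3/2}\cap L^2$, $f=P_tg$ and $\psi=f_\epsilon^{-1/4}f$. Using both parts of \eqref{chain}, we find
\begin{align*}
\int\omega^2f_\epsilon^{-1/2}|f|^2&\le16\int f_\epsilon^{-1/2}|Df|^2\le32\re\cQ(f,f_\epsilon^{-1/2}f)\\
&\le32\|Hf\|_{3/2}\|f\|_{3/2}^{1/2}\le Ct^{-2}\|g\|_{3/2}^{3/2}.
\end{align*}
Letting $\epsilon\to0$, we get $\|(t\omega)^{4/3}P_tg\|_{3/2}\le C\|g\|_{3/2}$. We interpolate between this and \eqref{endp}, with change of measure \cite{SW}. For $2<r<p$ the result is
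\begin{equation}\label{sigma}
\|(t\omega)^\sigma P_tg\|_r\le C\|g\|_r,\qquad\sigma=1+\frac\theta3>1,\quad\frac1r=\frac{1-\theta}p+\frac{2\theta}3 .
\end{equation}

Now let $f\in\cV$ with $g=H^{1/2}f\in L^r$, and put $g_t=t^2HP_tg$. The spectral theorem gives $f=c\int_0^\infty P_tg_t\,dt$, as an improper integral in $L^2$. Also $|P_tg_t|\le CMg$ by the Gaussian bound. At a point where $\omega>0$, split the integral at $t=1/\omega$ and apply H\"older's inequality to the second part. Since $\sigma>1$, this yields
$$\omega|f|\le CMg+C\Big(\int_0^\infty\big|(t\omega)^\sigma P_tg_t\big|^r\,\frac{dt}t\Big)^{1/r}.$$
The map $g\mapsto g_t(x)$ is bounded from $L^r(dx)$ to $L^r(dx\,dt/t)$ for $r=2$ and $r=\infty$, hence for all $r$ in between. With \eqref{sigma} we obtain
\begin{equation}\label{omega}
\|\omega f\|_r\le C\|g\|_r .
\end{equation}

Let $\mathcal K$ be a compact subset of the open set $\{Nf>\alpha\}$. Vitali's lemma gives finitely many disjoint cubes with $\nu(Q_j)\av f{2,Q_j}>\alpha$ and $|\mathcal K|\le3^n\sum|Q_j|$. For this family $\alpha^r|\mathcal K|\le3^n\|\omega f\|_r^r$. So \eqref{omega} gives $\|Nf\|_{L^{r,\infty}}\le C\|g\|_r$. By \eqref{weak} and Remark \ref{dense}, $LH^{-1/2}$ is of weak type $(r,r)$ for every $r\in(2,p)$. The Marcinkiewicz theorem completes the proof.\qed

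\section{Potentials with a reverse H\"older bound}

In this section $B\in L^1_{loc}$ and $w=|B|+V$.

\subsection{Estimates for weak solutions}

We first bound the Neumann eigenvalues from above.

\begin{lemm}\label{above}
For every $s>1$ we have $\nu(Q)\le C\av w{s,Q}^{1/2}$. If in addition $s\ge\frac{2n}{n+2}$, then $\nu(Q)\le CR\av w{s,Q}$.
\end{lemm}

\begin{proof}
Let $R=1$. Since $\nu(Q)\le2$, we may assume that $\tau=\av w{s,Q}$ is small. Take $\phi$ and $\mathbf h$ from Lemma \ref{gauge}. For a real bounded $\chi\in W^{1,2}(Q)$ we have
$$|L(\chi e^{i\phi})|^2=|\nabla\chi|^2+\chi^2|\mathbf h|^2.$$

If $s\ge\frac{2n}{n+2}$, then $\|\mathbf h\|_{L^2(Q)}\le C\tau$, by the Hardy--Littlewood--Sobolev inequality (Young's inequality if $n=2$). The choice $\chi=1$ gives $\delta_0(Q)\le C\tau$ and $\delta(Q)^2\le C\tau$. This proves the second claim, and also the first when $n=2$.

Let $n\ge3$ and $s>1$. Now $\mathbf h$ need not be controlled in $L^2$, and we cut out the set where it is large. Let $\psi$ be the Newtonian potential of $\mu=|B|\one_Q$, and put $\chi=(1-\psi)_+$. As $\int_Q\psi\le C\tau$, we have $\int_Q\chi\ge\frac12$. Testing $-\Delta\psi=\mu$ with $\min(\psi,1)$, first for smooth $\mu$, gives $\int|\nabla\chi|^2\le\|\mu\|_1\le\tau$. Next, as in \cite{Hed}, splitting the integral at distance $r$ gives
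$$I_1\mu\le C(rM\mu+r^{-1}\psi)\qquad\text{for all }r>0.$$
Hence $|\mathbf h|^2\le C\psi M\mu$. Since $\psi<1$ where $\chi\neq0$,
$$\int_Q\chi^2|\mathbf h|^2\le C\int_QM\mu\le C\tau .$$
Finally $\int_QV\chi^2\le\tau$. Thus $\lambda(Q)\le C\tau$, and \eqref{nu} concludes the proof.
\end{proof}

The next estimate uses only the size of the potentials.

\begin{pro}\label{local}
Let $1<q<\infty$, and let $p$ be finite with $2<p\le p(q)$. Every weak solution $u$ in $2Q$ satisfies
$$\av{Lu}{p,Q}\le CR^{-1}\big(1+R^2\av w{q,4Q}\big)\av u{2,2Q},$$
where $C$ depends only on $n,p,q$.
\end{pro}

\begin{proof}
Let $R=1$ and $\tau=1+\av w{q,4Q}$. Put $\Phi(x)=\sup\{\nu(P):x\in P\subset4Q\}$ on $4Q$, and $\Phi=0$ elsewhere. We claim that $\|\Phi\|_p\le C\tau$.

If $q\le n/2$, then $p\le2q$. Pick $s\in(1,q)$. Lemma \ref{above} gives $\Phi^2\le CM_s(w\one_{4Q})$, and the maximal theorem proves the claim. If $q>n/2$, then $p\le q^*$, and after decreasing $q$ we may assume $n/2<q<n$. Pick $s$ with $\frac{2n}{n+2}<s<q$. Lemma \ref{above} gives $\Phi^s\le CI_s(w^s\one_{4Q})$. As $I_s$ maps $L^{q/s}$ to $L^{q^*/s}$, the claim follows again.

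Let $\eta\in C_0^\infty(\frac32Q)$ and $f=\eta u$. A cube $P$ of side at most $1$ which meets $\frac32Q$ lies in $4Q$. A larger cube has $\nu(P)\le2$. Therefore
$$Nf\le\|f\|_\infty\Phi+2M_2f.$$
Let $(s,r)$ satisfy \eqref{sr}. Since $Hf$ is supported in $2Q$ and $r>\frac n{n-1}$, \eqref{root} and Young's inequality give $\|H^{1/2}f\|_r\le C\|Hf\|_s$. By \eqref{upper} and \eqref{sup},
$$\|Lf\|_r\le C\big(\tau\av u{2,2Q}+\|Hf\|_s\big).$$
We use this in place of \eqref{gain} in Section \ref{proofequiv}. It gives \eqref{boot} with $\tau\av u{2,2Q}$ in place of $\av u{2,2Q}$, and the same iteration finishes the proof.
\end{proof}

The factor $1+R^2\av w{q,4Q}$ has to be compensated by the decay of $u$. Let $\lambda_D(Q)$ be the infimum of $\|D\varphi\|_2^2/\|\varphi\|_2^2$ over $\cV_0(Q)$. We always have $R^2\lambda_D(Q)\ge c(n)>0$.

\begin{pro}\label{criterion}
Let $1<q<\infty$. Suppose that for some $C,\kappa>0$ and all cubes
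\begin{equation}\label{crit}
R^2\av w{q,Q}\le C\big(R^2\lambda_D(Q)\big)^\kappa .
\end{equation}
Then $(S_p)$ holds for all finite $p$ with $2<p\le p(q)$, and $(R_p)$ holds for $1<p<p(q)$.
\end{pro}

\begin{proof}
Let $u$ be a weak solution in $4Q$, and put $\Lambda=R^2\lambda_D(4Q)\ge c$. For $2\le\mu<\mu'\le4$, the identity in \eqref{cacc} gives
$$\int_{\mu Q}|u|^2\le C_{\mu,\mu'}\Lambda^{-1}\int_{\mu'Q}|u|^2 .$$
Iterating, $\av u{2,2Q}\le C_k\Lambda^{-k/2}\av u{2,4Q}$ for every integer $k\ge1$. Take $k\ge2\kappa$. Then Proposition \ref{local} and \eqref{crit} give $\av{Lu}{p,Q}\le CR^{-1}\av u{2,4Q}$. Applying this to the $3^n$ subcubes of side $R/3$ of a given cube proves $(S_p)$. Theorem \ref{equiv} gives $(R_p)$ for $2<p<p(q)$, and $1<p\le2$ is covered by \cite{Sik,DOY}.
\end{proof}

\begin{rem}
Proposition \ref{criterion} requires neither doubling nor {\rm(NC)}. It applies under the Morrey condition $R^2\av w{q,Q}\le C$. It also applies to $H+1$ whenever $w$ is uniformly locally in $L^q$ with $q\ge n/2$ and $q>1$, since then $\lambda_D\ge1$. In particular $L(H+1)^{-1/2}$ is bounded on every $L^p$, $1<p<\infty$, as soon as $B$ and $V$ are bounded.
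\end{rem}

\subsection{Proof of Theorem \ref{main}}

We may assume $q<\infty$. We verify \eqref{crit} in two steps. The constants now depend on those in the hypotheses.

\begin{lemm}\label{critical}
There is $c>0$ such that $\delta(Q)\ge c$ whenever $\Theta(Q)=A$.
\end{lemm}

\begin{proof}
Let $R=1$ and $\delta=\delta(Q)$. Then $\int_Qw=A$, and $\|w\|_{L^q(Q)}\le C$ by \eqref{size}. Take $Q'$ from (NC) and $E$ from Lemma \ref{section}. For $0<\tau<1$, choose $\varphi\in C_0^\infty(Q')$ with $0\le\varphi\le1$, $|\nabla\varphi|\le C/\tau$ and $\int_{Q'}(1-\varphi)\le\tau$.

The relation $[L_j,L_k]=-ib_{jk}$ gives
$$-i\int b_{jk}\varphi|E|^2=\int L_kE\,\overline{L_j(\varphi E)}-L_jE\,\overline{L_k(\varphi E)}.$$
To justify this, mollify $\ab$ and $E$; note that $E\in W^{1,2}(Q)$ because $E$ is bounded. It follows that
$$\Big|\int\varphi|E|^2B\Big|+\int\varphi|E|^2V\le C\delta/\tau .$$
The function $1-\varphi|E|^2$ takes values in $[0,1]$, and its integral over $Q'$ is at most $\tau+C\delta$. By (NC) and H\"older's inequality,
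$$c_0A\le\frac{C\delta}\tau+\int_{Q'}(1-\varphi|E|^2)w\le\frac{C\delta}\tau+C(\tau+\delta)^{1-1/q}.$$
For a fixed, sufficiently small $\tau$, this bounds $\delta$ from below.
\end{proof}

\begin{lemm}\label{FP}
There are $c,\beta>0$ such that $R^2\lambda_D(Q)\ge c(1+\Theta(Q))^\beta$ for all cubes.
\end{lemm}

\begin{proof}
By doubling there are $c_1,d>0$ with
$$\Theta(Q(x,r))\ge c_1(r/R)^d\,\Theta(Q)\qquad(x\in Q,\ 0<r\le R).$$
We may assume $c_1\Theta(Q)\ge A$, since $R^2\lambda_D(Q)\ge c(n)$. Put $\rho=R\,(A/(c_1\Theta(Q)))^{1/d}$, so that $\Theta(Q(x,\rho))\ge A$ for $x\in Q$. The function $r\mapsto\Theta(Q(x,r))$ is continuous, and for almost every $x$ it tends to $0$ with $r$. So almost every $x\in Q$ is the centre of a cube of side at most $\rho$ on which $\Theta=A$. By Besicovitch's theorem, a family $(Q_j)$ of such cubes with bounded overlap covers almost all of $Q$. For $\varphi\in\cV_0(Q)$, Lemma \ref{critical} gives
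$$\int|\varphi|^2\le\sum_j\int_{Q_j}|\varphi|^2\le C\rho^2\sum_j\int_{Q_j}|D\varphi|^2\le C\rho^2\int|D\varphi|^2 .$$
This is the assertion with $\beta=2/d$.
\end{proof}

Lemma \ref{FP} and \eqref{size} imply \eqref{crit}, so Theorem \ref{main} follows from Proposition \ref{criterion}.\qed

\subsection{Proof of Corollary \ref{coro}}

A weight in $RH_q$ is doubling, and for $q<\infty$ it lies in $RH_{q+\epsilon}$ for some $\epsilon>0$. This gives (1). In case (2), (NC) holds with $Q'=Q$.

Let $w_1=|B|$ in case (3) and $w_1=w$ in case (4), and put $m=m(\cdot,w_1)$. Then $w_1\in RH_s$ for some $s>n/2$, and $w$ is doubling. Let $Q=Q(x,R)$ and $r=1/m(x)$. If $r\le R$, H\"older's inequality and the $RH_s$ condition give
$$1=r^2\av{w_1}{1,Q(x,r)}\le C(r/R)^{2-n/s}\Theta(Q).$$
So $Rm(x)$ is at most a constant times a power of $1+\Theta(Q)$. We also have $m(y)\le C(1+|x-y|m(x))^{k_0}m(x)$ for some $k_0$; see \cite{Sh1} or \cite[Lemma 2.2]{BA1}. Hence $R\sup_Qm\le C(1+\Theta(Q))^\kappa$ for some $\kappa\ge1$. It follows that
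$$R^3\sup_Q|\nabla B|\le C(1+\Theta(Q))^{3\kappa},\qquad R^2\sup_Q|B|\le\Theta(Q)+CR^3\sup_Q|\nabla B|.$$
Together with the assumption on $V$, this proves \eqref{size}, with a slightly larger $q$ if $q<\infty$.

It remains to check (NC), which we do with $A=1$. Let $\Theta(Q)=1$. If $\int_QV\ge\frac12\int_Qw$, take $Q'=Q$. Otherwise $|B(x)|\ge\frac12R^{-2}$ at some $x\in Q$, while $|\nabla B|\le CR^{-3}$ on $Q$. If $Q'\subset Q$ contains $x$ and has side $cR$, with $c$ small, then
$$\Big|\int_{Q'}B\Big|\ge\frac{|Q'|}{4R^2}=\frac{c^n}4\int_Qw .$$
This proves (3) and (4).\qed

\section{Counterexamples}

\subsection{Proof of Theorem \ref{counter}, part (1)}

Choose disjoint intervals $J_k=[t_k-k^3,t_k+k^3]$, $k\ge2$, with $t_k\to\infty$. Choose a closed discrete set $Z\subset\R$ which contains their endpoints and whose gaps have length at most $1$. We require that one gap in $J_k$ is $(t_k-1/k,t_k+1/k)$, and that all other gaps in $J_k$ have length at most $k^{-3}$. Put
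$$Y(t)=\dist(t,Z),\qquad\ab(x)=(0,Y(x_1),0,\dots,0).$$
Then $|B|=2|Y'|=2$ a.e., and
\begin{equation}\label{Y}
\int_{J_k}Y^2\le2k^{-3},\qquad\int_{t_k-1/k}^{t_k+1/k}|Y|^p\ge c_p\,k^{-p-1}.
\end{equation}

Let $u''=Y^2u$ with $u(t_k)=1$ and $u'(t_k)=0$. On $J_k$ we have $1\le u(t)\le1+k^3|\int_{t_k}^tY^2u|$, so $1\le u\le e^2$ by Gronwall's lemma. As a function of $x_1$, $u$ solves $Hu=0$, and $|Lu|\ge|L_2u|=|Y|u$. Let $Q$ have side $R=k^3$ and centre $(t_k,0,\dots,0)$. Then $\av u{2,2Q}\le e^2$, whereas
$$R\av{Lu}{p,Q}\ge c\,k^3\big(k^{-p-4}\big)^{1/p}=c\,k^{2-4/p}.$$
For $p>2$ this tends to infinity. So $(S_p)$ fails, and by Theorem \ref{equiv} so does $(R_p)$.

For the second example, put $Y(t)=\frac\ell{2\pi}\sin\frac{2\pi(t-z)}\ell$ on each gap $(z,z+\ell)$. Then $Y\in C^2$, and \eqref{Y} still holds, so the argument is unchanged. Moreover $|Y'|\in RH_\infty$. For an interval inside one gap this is a property of $|\cos|$. Any other interval is cut by $Z$ into pieces that have an endpoint in $Z$, and on each piece the mean of $|Y'|$ is at least a fixed positive constant.\qed

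\subsection{Proof of Theorem \ref{counter}, part (2)}

Let $d=\min(2q,n)$, so that $2\le d\le n$ and $1<d/q\le2$. As $\alpha$ increases to $d/q$, the number $p_1=d/(\alpha-1)$ decreases to $p(q)$. Fix $\alpha\in(1,d/q)$ with $p_1<p$. By interpolation with $L^2$, it suffices to disprove $(R_{p_1})$.

Write $x=(x_1,x_2,x'')$ and $\tau=(x_1^2+x_2^2)^{1/2}$. Let $\mathcal K\subset\{\tau=0\}=\R^{n-2}$ be a compact Ahlfors regular set of dimension $n-d$. We take a point if $d=n$, and a self-similar Cantor set otherwise. Put $\rho=\dist(\cdot,\mathcal K)$. Regularity gives $|Q(x,r)\cap\{\rho<t\}|\le Cr^{n-d}t^d$ for $t\le r$, and hence
\begin{equation}\label{rho}
\av{\rho^{-\beta}}{1,Q(x,r)}\approx(r+\rho(x))^{-\beta}\qquad(0<\beta<d).
\end{equation}
Define
$$\ab=\rho^{-\alpha}(-x_2,x_1,0,\dots,0).$$
Then $|\ab|=\tau\rho^{-\alpha}\le\rho^{1-\alpha}$ and $|\nabla\ab|\le C\rho^{-\alpha}$, so $\ab\in L^2_{loc}\cap W^{1,1}_{loc}$. Since $\rho^2=\tau^2+\dist(x'',\mathcal K)^2$, we have $\dv\ab=0$ and
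$$b_{21}=2\rho^{-\alpha}-\alpha\tau^2\rho^{-\alpha-2}\ge(2-\alpha)\rho^{-\alpha}.$$
Thus $|B|\approx b_{21}\approx\rho^{-\alpha}$. This weight is in $RH_q$ by \eqref{rho}, because $\alpha q<d$.

Let $f\in C_0^\infty$ be equal to $1$ near $\mathcal K$, so that $|Lf|=|\ab|$ there. For small $t=2^{-k}$, the sets $\{t<\tau<2t,\ \dist(x'',\mathcal K)<t\}$ are disjoint and have measure at least $ct^d$. On them $|\ab|^{p_1}\approx t^{-d}$. Hence $Lf\notin L^{p_1}$.

We show that $H^{1/2}f\in L^{p_1}$. Put $h=-\Delta f+2i\ab\cdot\nabla f+|\ab|^2f\in L^1$. Then $\cQ(f,\varphi)=\int h\bar\varphi$ for bounded $\varphi\in\cV$, as one sees by mollifying $\varphi$. For $\psi\in C_0^\infty$, \eqref{dia} therefore gives
$$\Big|\int H^{1/2}f\,\bar\psi\Big|=\frac1{\sqrt\pi}\Big|\int_0^\infty\cQ(f,e^{-tH}\psi)\frac{dt}{\sqrt t}\Big|\le C\int|h|\,I_1|\psi| .$$
So $|H^{1/2}f|\le CI_1|h|$. Choose $\beta$ with $\max(1,2\alpha-2)<\beta<\alpha$. Then $h$ has compact support and $|h|\le C\rho^{-\beta}$. By \eqref{rho},
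$$I_1|h|(x)\le C\int_0^\infty(r+\rho(x))^{-\beta}dr\le C\rho(x)^{1-\beta}.$$
This is locally in $L^{p_1}$, because $(\beta-1)p_1<d$. At infinity $I_1|h|=O(|x|^{1-n})$, and $p_1>2$. Hence $H^{1/2}f\in L^{p_1}$, and $(R_{p_1})$ fails.\qed

\subsection{The endpoint in Theorem \ref{equiv}}\label{endpoint}

Let $n\ge3$ and $\ab=0$, and let $V$ be the indicator function of the unit ball. Then $R^2\av V{n/2,Q}\le C$, so $(S_n)$ holds by Proposition \ref{criterion}. However $(R_n)$ fails. This phenomenon is known (see \cite{GH}), and we include a short proof.

Let $u$ be the radial solution of $\Delta u=Vu$ with $u(0)=1$. It is bounded and nonconstant on the unit ball, and of the form $c_1+c_2|x|^{2-n}$ outside it. Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $f_k=\chi(\log|x|/\log k)\,u$. By \eqref{cut},
$$|Hf_k|\le C(\log k)^{-1}|x|^{-2}\one_{\{k\le|x|\le k^2\}}.$$
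By \eqref{root} and the Hardy--Littlewood--Sobolev inequality,
$$\|H^{1/2}f_k\|_n\le C\|Hf_k\|_{n/2}\le C(\log k)^{2/n-1}\longrightarrow0.$$
On the other hand $\|\nabla f_k\|_n\ge\|\nabla u\|_{L^n(|x|<1)}>0$. So one cannot take $r=p$ in Theorem \ref{equiv}.

\end{document}
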